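\documentclass[12pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{titlepage}
\begin{center} \LARGE
{\bf Perturbative Corrections to the Small Velocity Limit of
$b\rightarrow c$ Semileptonic Decays Beyond Three Loops}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace*{1.2cm}
\begin{center}{\Large\bf Abstract}\end{center}
\vspace*{.4cm}

In the small velocity limit the perturbative factor in the inclusive
$b\to c\,\ell\nu$ width is $(1+3\eta_A^2)/4$, up to terms of second order
in $x=(m_b-m_c)/\sqrt{m_bm_c}$. The remainder is known through
$\alpha_s^3$. We derive a formula for its $x^2\ln^k x$ terms which holds to
all orders in $\alpha_s$. We show that all odd powers of $x$ are absent
through $\alpha_s^2$. They first arise at order $\alpha_s^3x^3$, from
rescattering phases, and we obtain this term together with its leading
logarithms. Both results agree with the existing two- and three-loop
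calculations. At order $\alpha_s^4$ there are five logarithmic coefficients
through $x^3$. We determine four of them completely, and the fifth in terms
of the four-loop constant of the kinetic quark mass. We also extract the
three-loop chromomagnetic spectral density of a static quark, which enters
the zero recoil sum rule for $B\to D^*$. The nonlogarithmic four-loop terms
are not determined.
\end{titlepage}

The determination of $V_{cb}$ from inclusive $B$ decays has reached an
accuracy at which third-order perturbative corrections matter. A direct
calculation of the next order will be very difficult. It is therefore useful
to find out how much of it follows from general properties of the heavy
quark expansion.

A natural starting point is the small velocity (SV) limit \cite{sv}. Let
\begin{equation}
\Gamma_{\rm sl}=\Gamma_0\,z_0(z)\,\kappa_\Gamma^2\,,\qquad
\Gamma_0=\frac{G_F^2m_b^5|V_{cb}|^2}{192\pi^3}\,,\qquad z=\frac{m_c}{m_b}\,,
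\end{equation}
where $z_0$ is the phase space factor and the masses are pole masses.
Shifman and Uraltsev \cite{su} used the relation
\begin{equation}
\kappa_\Gamma^2=\tfrac14+\tfrac34\,\eta^2+{\cal O}\big((1-z)^2\big)
\label{su}
\end{equation}
to compare the inclusive and exclusive series. Here $\eta$ is the zero recoil
axial form factor $\eta_A$ at equal masses, and the coupling is normalized at
$m_0=\sqrt{m_bm_c}$. Working in the BLM approximation, they concluded that
the second-order terms are moderate in both cases.

Since then $\eta_A$ has been calculated at two loops \cite{cz} and $\eta$ at
three \cite{ac}. The width is known at two loops \cite{two,dpc} and, as an
expansion in $\delta=1-z$, at three \cite{fss,mom}. The origin of the first
two terms of this expansion is explained in Ref.~\cite{dpc}. The remainder in
Eq.~(\ref{su}) contains real radiation and logarithms of $\delta$, and has
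been obtained order by order from the diagrams. Beyond three loops the only
calculated terms we know of are the BLM ones \cite{bbb}.

In this letter we study the remainder to all orders. We use
$$
\Delta=m_b-m_c\,,\qquad x=\frac{\Delta}{m_0}\,,\qquad L=\ln 2x\,,\qquad
a(\mu)=\frac{\alpha_s(\mu)}{\pi}\,,\qquad a=a(m_0)\,,
$$
with the $\overline{\rm MS}$ coupling for $n_l=3$ massless flavors, and write
\begin{equation}
\kappa_\Gamma^2=\tfrac14+\tfrac34\,\eta^2+x^2K_2(a,L)+x^3K_3(a,L)+\dots
\label{exp}
\end{equation}
The main results are Eq.~(\ref{master}) for the $L$ dependence of $K_2$ and
Eq.~(\ref{K3}) for $K_3$. Their four-loop terms are collected in
Eq.~(\ref{four}). The derivations use the standard tools of perturbative QCD:
the separation of hard ($\sim m_0$) and soft ($\sim\Delta$) loop momenta
\cite{bs,dpc}, unitarity, and the factorization of infrared singularities.
Summing over final states in the SV limit is the method of
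Refs.~\cite{bsuv,orsay}.

\vspace*{.3cm}

We begin with the quantities defined at zero recoil. With
$C_F=4/3$, $C_A=3$, $T_F=1/2$ and both heavy flavors kept in the loops,
Refs.~\cite{cz,ac,fss,gmps} give
\begin{align}
\eta^2&=1-\tfrac43a-3.260890\,a^2-20.51394\,a^3\,,\nonumber\\
\mu_V&=1+\tfrac23a+6.928933\,a^2\,,\qquad
c_G(m_0)=1+\tfrac{13}{6}a+16.16292\,a^2\,.
\label{hard}
\end{align}
Here $\mu_V$ is the magnetic moment of the vector current and $c_G$ is the
coefficient of the chromomagnetic operator. The five-flavor coupling used in
some of these papers is $\hat a=a+\frac7{12}a^3$ at the scale $m_0$. The
running is \cite{gmps}
\begin{equation}
\frac{da}{d\ln\mu}=-\frac92a^2-8a^3-\frac{3863}{192}a^4\,,\qquad
\frac{d\ln c_G}{d\ln\mu}=\frac32a+\frac{21}{8}a^2+13.48019\,a^3\,.
\label{rg}
\end{equation}
The leading terms are $-2\beta_0a^2$ and $C_Aa/2$, with
$\beta_0=\frac{11}{12}C_A-\frac13T_Fn_l$.

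Let $|0\rangle$ be a static quark, and $|n\rangle$ the same quark accompanied
by light partons of total energy $\omega_n$. Two effective couplings are
defined by
\begin{align}
\sum_n|\langle n|g_s\vec E|0\rangle|^2\,\delta(\omega-\omega_n)
&=2C_F\,\omega^3a_E(\omega)\,,\nonumber\\
c_G^2\sum_n|\langle n|g_s\vec B|0\rangle|^2\,\delta(\omega-\omega_n)
&=2C_F\,\omega^3a_B(\omega)\,.
\label{def}
\end{align}
Both are independent of the normalization point. With $\tilde a=a(2\omega)$,
$$
a_E=\tilde a\,(1+e_1\tilde a+e_2\tilde a^2+e_3\tilde a^3+\dots)\,,\qquad
a_B=c_G^2(2\omega)\,\tilde a\,(1+b_1\tilde a+b_2\tilde a^2+\dots)\,.
$$
The first is the dipole coupling of Ref.~\cite{dip}. It defines the kinetic
mass through
$\overline\Lambda_{\rm pert}(\mu)=\frac43C_F\int_0^\mu a_E\,d\omega$.
Differentiating Eq.~(4) of Ref.~\cite{kin} with respect to $\mu$ one finds
\begin{equation}
e_1=\Big(\frac{149}{36}-\frac{\pi^2}{6}\Big)C_A-\frac{10}{9}T_Fn_l\,,\qquad
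e_2=\frac{5725}{32}-\frac{101\pi^2}{8}-\frac{443\zeta_3}{8}+\frac{3\pi^4}{8}\,,
\end{equation}
that is, $e_1=5.815198$ and $e_2=24.26700$. The magnetic density is known at
next-to-leading order \cite{mag}:\footnote{At $m_c=m_b$, Eqs.~(7)--(12) in the
arXiv text of Ref.~\cite{cmu} give the same $b_1$, but with $5\pi^2/24$ in
place of $\pi^2/6$. The three-loop test made below confirms $\pi^2/6$.}
\begin{equation}
b_1=\Big(\frac{67}{18}-\frac{\pi^2}{6}\Big)C_A-\frac{13}{9}T_Fn_l=4.065198\,.
\end{equation}
The coefficient $b_2$ will be found below; $e_3$ is unknown.

These two functions describe all inelastic transitions at order $1/m$, where
$m_b$ and $m_c$ need not be distinguished. The Hamiltonian is
$H=H_0+(\vec\pi^{\,2}-c_G\,\vec\sigma\cdot g_s\vec B)/2m$. For a lepton pair
of momentum $q$ the vector and axial currents are $e^{-i\vec q\cdot\vec X}$
times $(1,\,\vec\pi/m)$ and $\eta\,(\vec\sigma\cdot\vec\pi/m,\,\vec\sigma)$,
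where $\vec X$ is the quark coordinate. The coefficients of $\vec\pi$ are
fixed to all orders by reparametrization invariance \cite{lm}. Any other term
of this order is $1$ or $\vec\sigma$ multiplied by $\vec q/m$ or $\Delta/m$.
It commutes with $H_0$ and has no inelastic matrix elements. From the
commutators of $H$ with $\vec X$, $\vec\pi$ and $\vec\sigma$ we get, for a
state of energy $\omega$,
\begin{gather}
V^0=-\frac{\vec q\cdot\vec u}{\omega}\,,\quad \vec V=\vec u\,,\qquad
A^0=\eta\,\vec\sigma\cdot\vec u\,,\quad
\vec A=\eta\,(\vec\sigma\,V^0+\vec s\,)\,,\label{amp}\\
\vec u=\frac{\langle n|\vec\pi|0\rangle}{m}\,,\qquad
|\vec u|=\frac{|\langle n|g_s\vec E|0\rangle|}{m\omega}\,,\qquad
\vec s=\frac{ic_G}{m\omega}\,\langle n|g_s\vec B|0\rangle\times\vec\sigma\,.
\nonumber
\end{gather}
These expressions are exact in $\alpha_s$.

\vspace*{.3cm}

We now turn to the inclusive width. In the SV limit a given hadronic state
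contributes
$$
\frac{G_F^2|V_{cb}|^2}{12\pi^3}\int_0^{q_0}{\cal L}\;\vec q^{\,2}\,d|\vec q|\,,
\qquad {\cal L}=|q\cdot J|^2-q^2J\cdot J^*\,,\qquad q_0=\Delta-\omega\,.
$$
For the elastic channel
${\cal L}=\vec q^{\,2}+\eta^2(\vec q^{\,2}+3q^2)$, which gives
Eq.~(\ref{su}). For the amplitudes (\ref{amp}), averaged over spin and over
the direction of $\vec q$,
\begin{align*}
{\cal L}_V&=|\vec u|^2\Big[q^2+\frac{(\Delta^2-q^2)\,\vec q^{\,2}}{3\omega^2}\Big]\,,\\
{\cal L}_A&=\eta^2|\vec u|^2\,\vec q^{\,2}
\Big[1+\frac{2q_0}{3\omega}+\frac{3q_0^2-2\vec q^{\,2}}{3\omega^2}\Big]
+\eta^2|\vec s\,|^2\Big[q^2+\frac{\vec q^{\,2}}{3}\Big]\,.
\end{align*}
We integrate over $|\vec q|$, use Eq.~(\ref{def}) and put $y=\omega/\Delta$:
\begin{gather}
d\kappa_\Gamma^2=\frac{C_F}{6}\,x^2\,\frac{dy}{y}\,(1-y)^5
\Big[(P_V+\eta^2P_A)\,a_E(\omega)+6\eta^2y^2a_B(\omega)\Big]\,,\label{spec}\\
P_V=\frac{5+4y+12y^2}{7}\,,\qquad P_A=\frac{11-8y+18y^2}{7}\,.\nonumber
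\end{gather}

To treat the end point, combine the elastic channel with all states below an
energy $\omega_0\ll\Delta$. The sum is infrared finite. Soft loops in the
elastic amplitude are scaleless, so this amplitude is a Taylor series in
$\Delta$ and $q$. The radiation below $\omega_0$ is $x^2$ times a function of
$\omega_0$. Hence the contribution of this sum to $K_2$ does not depend on
$\Delta$. All the $L$ dependence comes from integrating Eq.~(\ref{spec}) over
$\omega>\omega_0$.

The integral follows from
\begin{gather*}
\int_0^1\!dy\,y^{p-1}(1-y)^5\,\{P_V,\;P_A,\;6y^2\}
=\frac{R(p)}{14p}\,\{p^2+5p+10,\;p^2+5p+22,\;2p^2+2p\}\,,\\
R(p)=\prod_{j=1}^7\frac{1}{1+p/j}
=1-\tfrac{363}{140}\,p+4.1173526\,p^2-5.2629293\,p^3+\dots
\end{gather*}
In each order $a_{E,B}$ are polynomials in $\ln\omega$, so $p$ may be replaced
by $D=d/dL$, taken at fixed $m_0$. We arrive at
\begin{gather}
\frac{dK_2}{dL}=\frac{C_F}{84}\,R(D)\,F\,,\label{master}\\
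F=\big[10+22\eta^2+(1+\eta^2)(5D+D^2)\big]a_E(\Delta)
+2\eta^2(D+D^2)\,a_B(\Delta)\,.\nonumber
\end{gather}
This holds to all orders in $\alpha_s$. The input listed above fixes the three
highest powers of $L$ in every order.

At one loop Eq.~(\ref{master}) gives $\frac8{21}C_F\,aL$. At two loops it
gives
$$
C_Fa^2\Big\{-\frac{8}{21}\beta_0L^2+\Big[-\frac{11}{42}C_F
+\Big(\frac{20834}{6615}-\frac{4\pi^2}{63}\Big)C_A
-\frac{6526}{6615}T_Fn_l\Big]L\Big\}\,.
$$
Multiplied by $64/5$, these are exactly the $\delta^7$ logarithms in
Eqs.~(8)--(11) of Ref.~\cite{dpc}, in each color structure.

For the higher orders we need the derivatives at $L=0$, which follow from
Eq.~(\ref{rg}):
\begin{align}
Da_E&=-4.5a^2-60.33678a^3-440.7675a^4\,,\nonumber\\
D^2a_E&=40.5a^3+886.5465a^4\,,\qquad D^3a_E=-546.75a^4\,,\nonumber\\
a_B&=a+8.39853a^2+(54.63615+b_2)\,a^3\,,\label{der}\\
Da_B&=-1.5a^2-33.64119a^3-(210.0025+10.5\,b_2)\,a^4\,,\nonumber\\
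D^2a_B&=9a^3+340.1075a^4\,,\qquad D^3a_B=-94.5a^4\,.\nonumber
\end{align}
Then
\begin{align*}
F&=32a+108.7530a^2-3.4248a^3+(32e_3-21b_2-3457.58)\,a^4\,,\\
DF&=-144a^2-1375.777a^3-4042.67a^4\,,\\
D^2F&=1296a^3+21524.99a^4\,,\qquad D^3F=-17496a^4\,,
\end{align*}
and therefore
\begin{align}
K_2={}&a\,\big(\tfrac{32}{63}L-0.851398\big)
+a^2\big(-\tfrac87L^2+7.652769L-10.200277\big)\nonumber\\
&+a^3\big(\tfrac{24}{7}L^3-37.58825L^2+141.26758L+k_3\big)\label{K2}\\
&+a^4\big[-\tfrac{81}{7}L^4+176.957L^3-1046.755L^2\nonumber\\
&\qquad\quad+\big(2979.85-\tfrac13b_2+\tfrac{32}{63}e_3\big)L+k_4\big]\,.\nonumber
\end{align}
The first two integration constants are taken from Ref.~\cite{dpc}.

\vspace*{.3cm}

Let us next consider the odd powers of $x$. The elastic form factors have a
definite symmetry under $m_b\leftrightarrow m_c$, which removes the linear
term. For radiative amplitudes this exchange turns emission into absorption,
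and the phases need care. The idea of relating phases to scaling by a complex
rotation of the momenta is known from Ref.~\cite{chw}.

Let $p_b$, $p_c$ be the quark momenta and $k_i$ those of the light partons.
Define $P=(p_b+p_c)/2$, $v=P/|P|$, $K=q+\sum k_i$ and $M=(m_b+m_c)/2$. The
mass shell conditions are
$$
P^2=M^2+\tfrac14(\Delta^2-K^2)\,,\qquad P\cdot K=M\Delta\,.
$$
We integrate the rate over the mass shell of the $b$ quark, change variables
to $P$, and cancel the volume of velocity space. In $d=4-2\epsilon$ dimensions
this gives
$$
m_b^{d-1}\,\Gamma_{\rm sl}\;\propto\;\int d^dq\,\prod_i[dk_i]\;|P|^{d-2}\,
\delta\big(|P|\,v\cdot K-M\Delta\big)\;W\,,
$$
where $W$ is the squared amplitude, summed over spins and colors and
contracted with the lepton tensor. Only the vector--vector and axial--axial
terms contribute. The measure expands in even powers of $1/M$, and
$M^2=m_0^2+\Delta^2/4$. Odd powers of $x$ in $\kappa_\Gamma^2$ can therefore
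come only from odd powers of $1/M$ in $W$.

Let ${\cal A}_l$ be the bare amplitude with $l$ soft loops, the hard loops
being absorbed in Wilson coefficients. Let $W^{(j)}_{ll'}$ be the term of
relative order $M^{-j}$ in ${\cal A}_l^\dagger{\cal A}_{l'}$. We use two
properties of these terms.

First, reverse the fermion lines by charge conjugation and then reverse all
momenta. The set of diagrams goes into itself with the two quarks
interchanged. Thus $W_{ll'}$ is invariant under
$(\Delta,q,k_i)\to-(\Delta,q,k_i)$, the Feynman prescription being kept.

Second, an $l$-loop soft integral $I(k)$ is homogeneous in the $k_i$, of
degree $n-2l\epsilon$ with integer $n$. In its parametric representation the
denominator is $A-B-C-i0$. Here $A\ge0$ does not depend on the $k_i$, and $B$
is real and linear in $v\cdot k_i$. The term $C$ is quadratic in the $k_i$,
and $C\ge0$ because all light partons are outgoing. Under $k_i\to\rho k_i$ the
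denominator becomes $\rho\,(A/\rho-B-C\rho)$. For ${\rm Im}\,\rho>0$ the
bracket has a negative imaginary part and cannot vanish. We may therefore
continue from $\rho=1$ to $\rho=e^{i\pi}$, where we arrive with the
prescription $+i0$. Hence
\begin{equation}
I(-k)=(-1)^n\,e^{2\pi il\epsilon}\,I(k)^*\,.
\label{rot}
\end{equation}

The hard coefficients, traces and color factors are real, and the leading
term of $W$ has even degree in the small momenta. The two properties together
give $W^{(j)}_{ll'}=(-1)^je^{2\pi i(l'-l)\epsilon}\,W^{(j)*}_{ll'}$. So
$e^{-i\pi(l'-l)\epsilon}W^{(j)}_{ll'}$ is real for even $j$ and imaginary for
odd $j$. Denote the sum of its odd terms by $iw_{ll'}$. Since
$W_{l'l}=W_{ll'}^*$, the real matrix $w_{ll'}$ is antisymmetric, and
\begin{equation}
W_{\rm odd}=-2\sum_{l<l'}\sin\big[\pi(l'-l)\epsilon\big]\,w_{ll'}\,.
\label{odd}
\end{equation}
An odd term survives at $\epsilon\to0$ only if the integral of $w_{ll'}$ has a
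pole.

No pole comes from the end point where all the $k_i$ are much smaller than
$\Delta$. There $W$ is the elastic rate times an eikonal factor. The odd part
of this factor is antisymmetric in the quark velocities $v_b$, $v_c$, and its
angular integral vanishes in the rest frame of $v_b+v_c$.

Through order $\alpha_s^2$ only $w_{01}$ for one gluon enters Eq.~(\ref{odd}).
By unitarity, $w_{01}\cos\pi\epsilon$ is the odd part of
${\cal A}_0^\dagger\,\varphi\,{\cal A}_0$, where $1+2i\varphi$ is the
tree-level $S$ matrix of the final partons. The only pole of $\varphi$ is the
Coulomb phase. Its residue is a pure number, because the total color is fixed
and only one final parton is massive. It multiplies $W_{00}$, which has no odd
part. So $w_{01}$ is finite, and we conclude that {\em through order
$\alpha_s^2$ the expansion (\ref{exp}) contains only even powers of $x$, to
all orders in $x$.}

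The next order is different. Treat the Wilson coefficients as independent
couplings of order unity. Equation~(\ref{odd}) then gives
\begin{equation}
\kappa^2_{\rm odd}=-2\sin\pi\epsilon\,\Big(\int_1w_{01}+\int_2w_{01}\Big)
-2\sin2\pi\epsilon\int_1w_{02}\,,
\label{three}
\end{equation}
where the subscript counts the light partons and the integrals are normalized
to the tree width. We need only the poles of the three integrals. Define
$$
\Phi({\cal A},{\cal A}')=\Big[\int_1{\cal A}^\dagger\varphi\,{\cal A}'\Big]_{\rm odd}\,.
$$
On tree amplitudes this form is finite, and it is symmetric since $\varphi$ is
Hermitian. Each bare coupling is $\lambda+\dot\lambda/2\epsilon$, with the dot
meaning $d/d\ln\mu$. Let $\dot\Phi$ be $\Phi({\cal A}_0,{\cal A}_0)$ with only
the couplings inside $\varphi$ differentiated, and let
$\Phi'=\Phi({\cal A}_0,\dot{\cal A}_0)$.

(i) The pole of $\int_1w_{01}$ comes from the bare couplings and equals
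$(\dot\Phi+2\Phi')/2\epsilon$.

(ii) Apart from integer powers of $i$, the sum
${\cal G}=\sum_le^{-i\pi l\epsilon}{\cal A}_l$ is the one-gluon amplitude at
$\rho=i$. Its infrared poles factorize into the usual $Z=1+Z_1+\dots$
\cite{ir}. This factor depends on $v_b\cdot v_c$ and on
$\ln[-(v_b\cdot k)(v_c\cdot k)]$, so it is real at $\rho=i$. Now
${\rm Im}\,{\cal A}_0^\dagger{\cal G}=w_{01}+w_{02}$, and only the couplings
in ${\cal G}$ take part in this factorization. The pole of $\int_1w_{02}$ is
therefore that of $\int_1Z_1w_{01}-(\dot\Phi+\Phi')/2\epsilon$.

(iii) For two partons $w_{01}$ is again finite, and poles arise only from soft
and collinear limits. The tree-level soft and collinear factors multiply the
one-gluon $w_{01}$. As in any next-to-leading order calculation, they
integrate to the poles of $-2\int_1Z_1w_{01}$. The one-loop splitting
amplitude has the overall phase $e^{i\pi\epsilon}$ \cite{split} and drops out
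of $w_{01}$.

There remains the one-loop soft current \cite{soft}. With three hard partons
its contribution reduces to the dipoles $(bc)$, $(bg)$ and $(cg)$, and by
Eq.~(\ref{rot}) it is odd under $v_b\leftrightarrow v_c$. For each dipole the
residue of the soft pole is a Lorentz invariant angular integral. It converges
along the hard gluon, where the phase is again $e^{i\pi\epsilon}$. For $(bc)$
it depends only on $v_b\cdot v_c$ and hence vanishes. For $(bg)$ and $(cg)$ it
is invariant under rescaling of the hard gluon momentum. These two residues
are thus pure numbers, and they cancel.

When (i)--(iii) are inserted in Eq.~(\ref{three}), both $Z_1$ and $\Phi'$
cancel:
\begin{equation}
\kappa^2_{\rm odd}=\pi\,\dot\Phi\,.
\label{anom}
\end{equation}
The first odd term is given by the running of a tree-level scattering phase.

To evaluate it at order $x^3$ we need the phases of the electric ($E$) and
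magnetic ($M$) dipole waves to order $1/m$. We may set $\eta=1$. Let $k$ be
the gluon momentum in the $cg$ rest frame, $\vec n$, $\vec n'$ its directions,
$\vec e$, $\vec e\,'$ its linear polarizations, and
$\xi=\vec n\cdot\vec n'$. The scattering amplitude $f$ in the color triplet
channel is a color factor times the low-energy Compton amplitude \cite{low}:
\begin{gather*}
kf=\alpha_s\Big[\frac{C_A}{2(1-\xi)}-C_F\frac km\Big]
\Big[t-i\,\frac{c_Gk}{2m}\,\vec\sigma\cdot\vec U\Big]\,,\\
t=\vec e\,'\!\cdot\vec e-\frac km\,(\vec e\,'\!\cdot\vec n)(\vec e\cdot\vec n')\,.
\end{gather*}
The factor $c_G$ can be restored in this way because at order $1/m$ only the
chromomagnetic operator depends on spin. Take polarizations parallel and
normal to the scattering plane, with
$\vec e_\parallel\times\vec e_\perp=\vec n$. Then $\vec U=\vec n\times\vec n'$
for the two diagonal transitions, $\vec U=-(1-\xi)\vec n$ for
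$\perp\,\to\,\parallel$, and $\vec U=(1-\xi)\vec n'$ for
$\parallel\,\to\,\perp$.

The phase matrix is the angular average of $\frac32\sum_{\rm pol}h'_ih_l\,kf$,
with $\vec h=\vec e$ for $E$ and $\vec h=\vec n\times\vec e$ for $M$. The
polarization sums are
$$
\begin{array}{c|cc}
 & \sum t\;\vec h'\cdot\vec h & \sum\vec U\cdot(\vec h'\times\vec h)\\ \hline
E & 1+\xi^2+\xi(1-\xi^2)\,k/m & -(1-\xi)(1+3\xi)\\
M & 2\xi+(1-\xi^2)\,k/m & -(1-\xi)(3+\xi)
\end{array}
$$
With $\vec\jmath$ the angular momentum of the gluon, they give
\begin{align}
\varphi_E&=\varphi_C+\alpha_s\frac km\Big[-\frac23C_F+\frac{C_A}{12}
-\frac{C_A}{16}\,c_G\,\vec\sigma\cdot\vec\jmath\,\Big]\,,\nonumber\\
\varphi_M&=\varphi_C-\frac{\alpha_sC_A}{4}+\alpha_s\frac km\Big[\frac{C_A}{4}
-\frac{3C_A}{16}\,c_G\,\vec\sigma\cdot\vec\jmath\,\Big]\,.
\label{phases}
\end{align}
The forward divergence is $-\alpha_sC_Ak^{-2\epsilon}/4\epsilon$, so
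$\varphi_C=\frac12\alpha_sC_A\ln k+{\rm const}$. The constant drops out of
$\Phi$. In the rest frame of $P$, where $W_{00}$ is even,
$$
\ln k=\ln\omega+\frac{\vec q\cdot\vec n-\omega}{2m}+\dots
$$

These phases must be integrated with the one-gluon rate. In units of
$C_F\,a\,x^3/168$ the required integrals are
\begin{gather}
\Big\langle\frac\omega m\Big\rangle_E=11\,,\qquad
\Big\langle\frac\omega m\Big\rangle_M=c_G^2\,,\qquad
\Big\langle\frac\omega m\,\vec\sigma\cdot\vec\jmath\Big\rangle_E=-3\,,\qquad
\Big\langle\frac\omega m\,\vec\sigma\cdot\vec\jmath\Big\rangle_M=-c_G^2\,,\nonumber\\
\Big\langle\frac{\vec q\cdot\vec n}{m}\Big\rangle=-c_G\,,\qquad
\langle1\rangle_M^{\rm odd}=\frac{c_G}{2}\,.
\label{ints}
\end{gather}
The first two follow directly from Eq.~(\ref{spec}). The operator
$\vec\sigma\cdot\vec\jmath$ equals $-2$ on the state created by $A^0$, averages
to zero in the electric terms without $A^0$, and averages to $-1$ in the
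magnetic term. The terms with $A^0$ make up the part $2y+y^2$ of $P_A$. This
gives the next two. For one gluon
$\vec s=-c_G(\vec n\times\vec u)\times\vec\sigma$, so before angular averaging
${\cal L}_A$ contains $-2c_Gq_0\,(\vec q\cdot\vec n)\,|\vec u|^2$. This gives
the fifth.

The last integral is the $1/m$ correction to the magnetic rate. The amplitude
is linear in $c_G$. The only independent local term that could interfere,
$\vec\sigma\times\vec B/m^2$ in $\vec A$, is forbidden by time reversal. The
$c_G^2$ term of the magnetic rate is also that of the total tree rate, and so
is even. The correction is therefore proportional to $c_G$ and can be
calculated at $c_G=1$. In the $cg$ rest frame, with $s=(p_c+k)^2$, the two pole
graphs are proportional to
$$
\bar u_c\Big[\frac{{\cal F}\gamma^\mu\gamma_5}{2\sqrt s}
+\gamma^\mu\gamma_5\,\frac{2\,\vec q\cdot\vec e/k-{\cal F}}
{2(E_b-\vec q\cdot\vec n)}\Big]u_b\,,\qquad
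{\cal F}=\vec\alpha\cdot\vec e+i\,\vec\Sigma\cdot(\vec n\times\vec e\,)\,.
$$
To the required order the time component has no magnetic dipole part. In the
space components the spin-dependent magnetic dipole part is
$$
\frac12\big[i\vec\sigma\cdot(\vec n\times\vec e\,),\,\vec\sigma\big]
\Big(\frac{1+k/2m}{2\sqrt s}+\frac1{2m_b}\Big)\,.
$$
With $y\Delta=\sqrt s-m_c$, its square has the relative correction $-xy/2$.
The phase space is $m_b^3\,d\Gamma\propto k\,|\vec q|\,ds\,dq^2$, where
$q^2=(m_b-\sqrt s)^2-\vec q^{\,2}\sqrt s/m_b$. The factor $k\,ds$ adds
$x(y-1)/2$, and the integral of $q^2+\vec q^{\,2}/3$ adds $5x(1-y)/6$. The
total correction is $x(\frac13-\frac56y)$. Its integral with Eq.~(\ref{spec})
is the last entry of Eq.~(\ref{ints}).

Combining Eqs.~(\ref{phases}) and (\ref{ints}) we have
$$
\Phi=\frac{C_F\,a\,x^3}{168}\;\underline{\alpha_s}\,
\Big\{-\frac{11}{6}(4C_F+C_A)
+\frac{3C_A}{16}\Big[\,\underline{c_G}\,(1+c_G^2)-2c_G\Big]\Big\}\,,
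$$
where the underlined couplings belong to $\varphi$ and are the ones to be
differentiated. Equation~(\ref{anom}) was derived for arbitrary Wilson
coefficients. We may therefore normalize them at $\mu=2\Delta$, where the
higher soft orders contain no logarithms. With $a_\Delta=a(2\Delta)$ and
$c=(a/a_\Delta)^{C_A/4\beta_0}$ the result is
\begin{align}
K_3&=\frac{\pi^2C_F}{168}\,a_\Delta^3\Big\{\frac{11}{3}\beta_0(4C_F+C_A)
+\frac{3C_A}{32}\,c\,\big[C_A(1+c^2)+4\beta_0(1-c^2)\big]\Big\}\nonumber\\
&=\frac{\pi^2}{2016}\,a_\Delta^3\,\big(1100+54c-27c^3\big)\,,
\label{K3}
\end{align}
up to terms $a^{n+4}L^n$. At three loops $K_3=\frac{161}{288}\pi^2a^3$.

\vspace*{.3cm}

Equations~(\ref{K2}) and (\ref{K3}) can be tested at three loops. Let
$Q=\Gamma_{\rm sl}/\Gamma_0$ and $L_1=\int(E_\ell/m_b)\,d\Gamma/\Gamma_0$.
Equation~(24) of Ref.~\cite{mom} lists their coefficients of $\hat a^3(m_b)$
at $\delta=3/4$, power by power in $\delta$:
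\begin{align}
Q^{(3)}&=-44.9615\,\big(1_{\delta^5}-0.527532_{\delta^6}+4.38372_{\delta^7}
-2.54593_{\delta^8}+\dots\big)\,,\nonumber\\
L_1^{(3)}&=-16.8605\,\big(1_{\delta^6}-0.992521_{\delta^7}
+5.56695_{\delta^8}+\dots\big)\,.
\label{data}
\end{align}
To compare, we re-expand Eq.~(\ref{exp}) using
$$
z_0=\tfrac{64}{5}\delta^5\big(1-\tfrac32\delta+\tfrac9{14}\delta^2
-\tfrac1{14}\delta^3+\dots\big)\,,\quad x^2=\frac{\delta^2}{1-\delta}\,,\quad
L=\ln2\delta+\frac\delta2+\dots\,,
$$
and $d\hat a/d\ln\mu^2=-\frac{23}{12}\hat a^2-\frac{29}{12}\hat a^3$.

The first two entries of $Q^{(3)}$ follow from $\eta^2$. The third fixes
$k_3=-165.6641$. The fourth is then predicted without a free parameter. We
obtain $-2.54593$, in agreement with all printed digits. Without $K_3$ the
result would be $-2.38868$, and with $5\pi^2/24$ in $b_1$ it would be
$-2.549$. This comparison tests both Eq.~(\ref{anom}) and the three-loop
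logarithms of Eq.~(\ref{master}).

The second line of Eq.~(\ref{data}) determines $b_2$. We start from the
identity
$$
2E_\ell-\Delta=-\frac{\Delta^2-q^2}{2m_b}+(E_\ell-E_\nu)
-\frac{s-m_c^2}{2m_b}\,,
$$
where $\sqrt s$ is the mass of the final partonic system. Divide it by
$\Delta$ and integrate with $d\kappa_\Gamma^2$ through order $\delta^2$.

The first term needs only the elastic channel and gives
$-\delta\,(5+11\eta^2)/56$. It has no correction of relative order $x$, since
the weight $1-q^2/\Delta^2$ is even under the reflection used above.

The second term is a vector--axial interference. For the amplitudes
(\ref{amp}) it vanishes in the spin sum. In the elastic channel it is the tree
expression times the two transverse form factors, whose product is
$\eta\mu_V+{\cal O}(x^2)$. The tree matrix element
$(p_b\cdot p_\nu)(p_c\cdot p_\ell)$ gives $\delta/14+{\cal O}(\delta^3)$.

The third term is minus the first moment of Eq.~(\ref{spec}), which we write
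as $\int y\,d\kappa_\Gamma^2=x^2Y$. Altogether,
\begin{equation}
\frac{2L_1/\delta-Q}{z_0}=-\delta\,N-\delta^2\,Y+{\cal O}(\delta^3)\,,\qquad
N=\frac{5+11\eta^2-4\eta\mu_V}{56}\,.
\label{lep}
\end{equation}
The unknown hard corrections of order $x^2$ have dropped out of this
combination. Setting $p=1+D$ in the integrals that led to Eq.~(\ref{master})
we find
\begin{gather}
Y=\frac{R(D)}{504\,(1+D/8)}\,T\,,\label{Y}\\
T=\big[16+28\eta^2+(1+\eta^2)(7D+D^2)\big]a_E(\Delta)
+2\eta^2(2+3D+D^2)\,a_B(\Delta)\,.\nonumber
\end{gather}

By Eq.~(\ref{hard}),
$N=\frac3{14}-\frac{11}{42}\hat a-0.971376\,\hat a^2+N_3\hat a^3$, with
$\hat a$ taken at $m_0$. The second entries of Eq.~(\ref{data}) give
$N_3=-9.17710$. The third entries then give the three-loop coefficient of $Y$
at $L=\ln\frac32$. It is $21.7275(3)$ in terms of $\hat a$, or $21.7830(3)$ in
terms of $a$.

On the other hand, by Eq.~(\ref{der}) the $a^3$ terms of $T$, $DT$ and $D^2T$
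at $L=0$ are $26.489+4b_2$, $-1992.383$ and $1818$. The same coefficient is
therefore $(10882.65+4b_2)/504$, and
\begin{equation}
b_2=24.00\pm0.04\,.
\label{b2}
\end{equation}
The error is that of the rounding in Eq.~(\ref{data}). This value relies on
the calculation of Ref.~\cite{mom}, and we have no second determination of it.

Equation~(\ref{b2}) also bears on the exclusive transition. At $\vec q=0$ only
$\vec s$ survives in $\vec A$, so the perturbative inelastic term in the zero
recoil sum rule for $B\to D^*$ is
$$
\frac13\sum_{\omega_n<\mu}|\vec A|^2
=\frac{4C_F}{3}\,\frac{\eta^2}{m^2}\int_0^\mu\omega\,a_B(\omega)\,d\omega\,.
$$
In the SV limit this term is now known at order $\alpha_s^3$, one order beyond
Ref.~\cite{cmu}. For unequal masses the kinetic operator adds a piece
proportional to $(1/m_c-1/m_b)^2$, which we have not calculated.

We can now collect the four-loop terms of the width. From Eqs.~(\ref{K2}),
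(\ref{K3}) and (\ref{b2}), the logarithmic part of the coefficient of $a^4$ in
$\kappa_\Gamma^2$ is
\begin{align}
&x^2\Big[-\frac{81}{7}L^4+176.957\,L^3-1046.755\,L^2
+\Big(2971.85(2)+\frac{32}{63}\,e_3\Big)L\Big]\nonumber\\
&\qquad-\frac{1695\pi^2}{224}\,x^3L+{\cal O}(x^4)\,.
\label{four}
\end{align}

Two remarks on the scope of this result are needed. The single logarithm at
order $x^2$ still contains $e_3$, which a four-loop calculation of the kinetic
mass would supply. Its weight is small: a value $|e_3|=200$, to be compared
with $e_1\simeq5.8$ and $e_2\simeq24$, would change the coefficient by $3.4\%$.

Next, for $z=0.3$ one has $x=1.28$ and $L=0.94$. The expansion in $x$ is still
useful there: the terms kept in Eq.~(\ref{exp}) give $-1.61$ for the one-loop
coefficient, against the exact $-1.67$. But $L$ is not large, and the
four-loop constants in $\eta^2$, $K_2$ and $K_3$ are unknown.
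Equation~(\ref{four}) is an exact part of the next order and a test for any
future calculation of it. It is not by itself a numerical prediction at the
physical masses, and we infer no shift in $V_{cb}$ from it.

\vspace*{.3cm}

In summary, the SV relation between the inclusive width and the zero recoil
form factor has been extended by two powers of the mass difference. The
logarithms at order $x^2$ are fixed to all orders in $\alpha_s$ by $\eta$ and
by the electric and magnetic dipole radiation of a static quark. With the
coupling normalized at $\sqrt{m_bm_c}$, every odd power of $x$ is absent
through two loops. The first odd term comes from the running of the
quark--gluon scattering phases and is given in closed form. These results
reproduce the two- and three-loop coefficients with which we compared them,
and they give four-loop terms of $\Gamma_{\rm sl}(b\to c)$ beyond the BLM
approximation.

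\end{document}
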